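\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\F}{{\rm F}}
\newcommand{\G}{{\rm G}}
\newcommand{\Flift}{{\rm F}_{\rm lift}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\var}{\varepsilon}
\newcommand{\hN}{\widehat N}
\newcommand{\hD}{\widehat\nabla}
\newcommand{\wD}{\widetilde D}

\title{$SBV$ regularity for free discontinuity problems in the linear regime, and existence of cohesive cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
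We prove that, in every dimension, local minimizers of scalar free discontinuity functionals with linear growth have no Cantor part, provided the concave surface density departs quadratically from its tangent at the origin. If the volume density is eventually affine, their gradient stays below the yield strain. It follows that Barenblatt's cohesive energy in antiplane shear, with no restriction on the crack path, attains its minimum in $SBV$, although it is not lower semicontinuous. The same regularity holds for the nonlocal limit of Ambrosio--Tortorelli functionals on circle-valued maps. An example shows that strict concavity alone is not enough in dimension larger than one.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 49J45, 49N60, 49Q20, 74R10.

\section{Introduction}
Let $n\ge1$ and let $\Om\subset\R^n$ be a bounded open set. For $u\colon\Om\to\R$ consider
\begin{equation}\label{eq:F}
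\F(u):=\int_\Om f(|\nabla u|)\dd x+|D^cu|(\Om)+\int_{S_u}g(|u^+-u^-|)\dd\Hn ,
\end{equation}
where $f$ is convex with slope one at infinity, and $g$ is concave with slope one at the origin. Alicandro, Braides and Shah \cite{ABS} obtained $\F$ as the $\Gamma$-limit of the Ambrosio--Tortorelli-type functionals
\begin{equation}\label{eq:AT}
\int_\Om\Big(\psi(\rho)f(|\nabla u|)+\var|\nabla\rho|^2+\frac{W(\rho)}\var\Big)\dd x .
\end{equation}
Bellettini, Marziani and Scala \cite{BMS26} recently studied \eqref{eq:AT} for maps $u\in W^{1,2}(\Om;\mathbb S^1)$ on a simply connected domain. They showed that the limit is the nonlocal functional
\begin{equation}\label{eq:Flift}
\Flift(u)=\min\{\F(\varphi)\colon\varphi\in GBV(\Om),\ e^{i\varphi}=u\text{ a.e. in }\Om\}.
\end{equation}
Unlike their quadratic counterparts \cite{AFP,BMS25}, both limits are finite on functions with a Cantor part. The direct method therefore gives minimizers in $BV$ or $GBV$, and does not say whether their singular part is a genuine discontinuity. We show that it is.

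\medskip
\noindent\textbf{Connections with cohesive fracture.}
The same question decides whether a basic model of fracture has solutions. In antiplane shear, Barenblatt's cohesive energy \cite{Bar,BFM} is
\begin{equation}\label{eq:Bar}
\int_\Om f_0(|\nabla u|)\dd x+\int_{S_u}g(|u^+-u^-|)\dd\Hn,\qquad u\in SBV(\Om),
\end{equation}
with $f_0$ superlinear, for instance $f_0(t)=t^2/2$. This energy is not lower semicontinuous, because many small cracks can replace a large strain. Bouchitt\'e, Braides and Buttazzo \cite{BBB} proved that its relaxation is \eqref{eq:F}, where $f$ agrees with $f_0$ up to the \emph{yield strain}, at which the slope reaches one, and is affine afterwards. See \cite{CFI} for a phase-field approximation. A minimizer of the relaxed energy solves the original problem if it has no Cantor part and its gradient does not exceed the yield strain.

For $n=1$ and $g$ strictly concave, Braides, Dal Maso and Garroni \cite{BDG} proved both properties. See also \cite{GKKOS} for $f(t)=t$ with a fidelity term, again in one dimension. For $n\ge2$, Dal Maso and Garroni \cite{DG} proved the gradient bound in open sets where a local minimizer is assumed to be of class $C^1$, when $g$ departs quadratically from its tangent at the origin. Caffarelli, Cagnetti and Figalli \cite{CCF} developed a regularity theory for cracks confined to a given hyperplane. To our knowledge, for $n\ge2$ and a free crack path, the absence of a Cantor part, the gradient bound and the existence of minimizers of \eqref{eq:Bar} have remained open.

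Our main result, Theorem \ref{thm:main}, gives both properties in every dimension, with no a priori smoothness, under the assumption
\begin{equation}\label{eq:soft}
\limsup_{z\to0^+}\frac{z-g(z)}{z^2}>0 .
\end{equation}
This covers every cohesive law with $g''(0)<0$, such as linear or exponential softening and $g(z)=z/(1+z)$. All the volume densities of \cite{BMS26} are allowed, including $f(t)=t$ and the area integrand $f(t)=\sqrt{1+t^2}$. Existence for \eqref{eq:Bar} follows (Corollary \ref{cor:Bar}).

\medskip
\noindent\textbf{Strategy of the proof.}
Collecting diffuse strain into jumps of height $b$ saves an energy of order $b$ per unit of strain. This is the gain exploited in \cite{DG}. We produce such jumps by adding a sawtooth function of $u$, and we average over its phase, as in the usual proofs based on the coarea formula.

The sawtooth can be used only where the graph of $u$ is steep. For a $BV$ function this region may be nowhere dense, and cutting off the sawtooth there may cost much more than the gain. We therefore perform a second operation at the same time: we move the graph vertically towards a mollification of the subgraph. This is a variant of the bilateral filter \cite{TM} and of the convolution step in threshold dynamics \cite{MBO}. It lowers the convex part of the energy by the deficit in Jensen's inequality. The key point is that this deficit pays, pointwise, for the cut-off of the sawtooth (Lemma \ref{lem:pointwise}).

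The whole perturbation has size $b$ in $L^\infty$, so its effect on the existing cracks is at most of order $b\,|D^ju|$. We conclude because the jump part and the diffuse part of $Du$ are mutually singular.

\medskip
\noindent\textbf{Content of the paper.}
Section \ref{sec:prel} contains the notation and the known facts that we use. The results are stated in Section \ref{sec:main}. In Section \ref{sec:smooth} we study the mollified subgraph, and in Section \ref{sec:jumps} we construct the competitors. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:appl} contains the applications and the example.

\section{Notation and preliminaries}\label{sec:prel}
Throughout the paper:
\begin{itemize}
\item[(a)] $f\colon[0,+\infty)\to[0,+\infty)$ is convex and nondecreasing, and $f(t)/t\to1$ as $t\to+\infty$;
\item[(b)] $g\colon[0,+\infty)\to[0,+\infty)$ is concave and nondecreasing, $g(0)=0$, and $g(z)/z\to1$ as $z\to0^+$.
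\end{itemize}
We write $f'$ for the right derivative, and we set
\[
\lambda_f:=\inf\{t\ge0\colon f'(t)=1\}\in[0,+\infty],\qquad \Psi(z):=z-g(z).
\]
The function $\Psi$ is convex and nondecreasing, and $0\le\Psi(z)\le z$. Adding a constant to $f$ does not change the minimizers, so we assume $f(0)=0$ unless otherwise stated.

\subsection{$BV$ and $GBV$ functions}
We follow \cite{AFP}. For $v\in BV$ we write $Dv=\nabla v\,\mathcal L^n+D^cv+D^jv$, and $\wD v:=Dv-D^jv$ is the diffuse part. We denote by $S_v$ the approximate discontinuity set, which is the jump set up to an $\Hn$-null set, and by $\tilde v$ the approximate limit outside $S_v$. We write $[v]:=v^+-v^-$, with $v^-<v^+$.

A function $u$ belongs to $GBV(\Om)$ if all its truncations $u^L:=(u\wedge L)\vee(-L)$ belong to $BV_{\rm loc}(\Om)$. Then $\nabla u$, $|D^cu|$, $S_u$ and $u^\pm$ are defined through the truncations \cite[Section 4.5]{AFP}, and \eqref{eq:F} makes sense with $g(+\infty):=\sup g$.

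We use the following standard facts.
\begin{itemize}
\item \emph{Coarea formula} \cite[Theorem 3.40]{AFP}. For $v\in BV(\R^n)$ and every Borel set $B\subset\R^n\setminus S_v$,
\begin{equation}\label{eq:coarea}
|\wD v|(B)=\int_\R\Hn(B\cap\partial^*\{v>t\})\dd t .
\end{equation}
Moreover $\tilde v=t$ on $\partial^*\{v>t\}\setminus S_v$.
\item \emph{Chain rule} \cite[Theorem 3.96]{AFP}. If $\Theta\in C^1_c(\R^{n+1})$ and $w=\Theta(\cdot,v)$, then $w\in BV(\R^n)$,
\[
\nabla w=\nabla_x\Theta(\cdot,v)+\partial_t\Theta(\cdot,v)\nabla v,\qquad D^cw=\partial_t\Theta(\cdot,\tilde v)D^cv,
\]
and the traces of $w$ on $S_v$ are $\Theta(\cdot,v^\pm)$.
\item \emph{Lower semicontinuity} (\cite{BBB}, \cite[Theorem 5.4]{AFP}). Under (a) and (b), on any bounded open set, the functional \eqref{eq:F} is sequentially weakly$^*$ lower semicontinuous in $BV$.
\end{itemize}
The choice $g(z)=z$ gives the convex functional
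\[
\G(v):=\int_{\R^n}f(|\nabla v|)\dd x+|D^cv|(\R^n)+|D^jv|(\R^n).
\]
Extended by $+\infty$ outside $BV$, it is $L^1$-lower semicontinuous on functions supported in a fixed ball.

\subsection{The subgraph}\label{sub:subgraph}
Let $v\in BV(\R^n)$ be bounded and compactly supported. Points of $\R^{n+1}$ are written $X=(x,t)$, and vectors $N=(N_x,N_t)$. The set $E:=\{(x,t)\colon t<v(x)\}$ has locally finite perimeter. We write $D\chi_E=\nu\mu$, where $\mu:=|D\chi_E|$ and $\nu$ is the inner normal, so that $\nu_t\le0$.

For every Borel $\Theta\ge0$ and every positively $1$-homogeneous Borel $\Xi\ge0$ one has (\cite{DM}, \cite[Section 4.1.5]{GMS})
\begin{equation}\label{eq:graph}
\begin{split}
\int\Theta\,\Xi(\nu)\dd\mu={}&\int\Theta(x,v)\,\Xi(\nabla v,-1)\dd x
+\int\Theta(x,\tilde v)\,\Xi\Big(\frac{{\rm d}D^cv}{{\rm d}|D^cv|},0\Big)\dd|D^cv|\\
&+\int_{S_v}\int_{v^-}^{v^+}\Theta(x,t)\,\Xi(\nu_v,0)\dd t\dd\Hn .
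\end{split}
\end{equation}
We set
\[
\omega:=-D_t\chi_E=|\nu_t|\mu,\qquad \mu_s:=\chi_{\{\nu_t=0\}}\mu .
\]
Thus $\int\Theta\dd\omega=\int\Theta(x,v(x))\dd x$. Moreover $|\nu_x|\mu=|\nabla v|\omega+\mu_s$, and this measure has total mass $|Dv|(\R^n)$.

On $\R^n\times(-\infty,0]$ define
\[
\Phi(\xi,s):=|s|f(|\xi|/|s|)\quad\text{if }s<0,\qquad\Phi(\xi,0):=|\xi| .
\]
This function is convex and positively $1$-homogeneous, hence subadditive. It satisfies $0\le\Phi(\xi,s)\le|\xi|$, and $\G(v)=\int\Phi(\nu)\dd\mu$.

\subsection{The surface density}
Assumption \eqref{eq:soft} enters only through the next lemma.

\begin{lemma}[\textbf{Choice of the scales}]\label{lem:scales}
Assume \eqref{eq:soft}. There exist $C_g\ge1$ and a sequence $z_j\to0^+$ such that $r_j:=\Psi(z_j)/z_j^2\ge1/C_g$ and
\[
\Psi(z)-\Psi\big((z-b)\vee0\big)\le C_g\,r_j\,b\,z\qquad\text{for all }z>0,\ b\ge z_j .
\]
\end{lemma}
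\begin{proof}
Set $R(z):=\Psi(z)/z^2\le1/z$. There exist $z_j\to0^+$ and $C\ge1$ such that $\inf_jR(z_j)>0$ and $R\le CR(z_j)$ on $[z_j,+\infty)$. If $R$ is bounded, this follows from \eqref{eq:soft}. Otherwise, take for $z_j$ a maximum point of $R$ on $[1/j,+\infty)$.

We now use the convexity of $\Psi$. If $z\le z_j$, then $\Psi(z)\le z\Psi(z_j)/z_j\le r_jbz$. If $z\ge z_j$, the difference in the statement is at most $b\Psi(2z)/z\le4Cr_jbz$.
\end{proof}

\section{Statement of the main result}\label{sec:main}
We use a weak notion of minimality.

\begin{definition}[\textbf{Local minimizer}]\label{def:min}
A function $u\in GBV(\Om)$ with $\F(u)<+\infty$ is a local minimizer of $\F$ if there exist $q\in L^1_{\rm loc}(\Om)$ and $C_0,\var_0>0$ such that
\[
\F(u)\le\F(u+w)+\int_\Om(qw+C_0w^2)\dd x
\]
for every $w\in BV(\Om)$ with compact support in $\Om$ and $\|w\|_{L^\infty}\le\var_0$.
\end{definition}
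The definition includes absolute and $L^1$-local minimizers under any boundary condition, also in the presence of a body force or of a quadratic fidelity term.

\begin{theorem}[\textbf{$SBV$ regularity}]\label{thm:main}
Let $n\ge1$, assume {\rm(a)}, {\rm(b)} and \eqref{eq:soft}, and let $u$ be a local minimizer of $\F$. Then
\[
|D^cu|(\Om)=0\qquad\text{and}\qquad|\nabla u|\le\lambda_f\quad\text{a.e. in }\Om .
\]
In particular $u\in GSBV(\Om)$, and $u\in SBV(\Om)$ if $u\in BV(\Om)$.
\end{theorem}
For $f(t)=t$ we have $\lambda_f=0$, so the derivative of a local minimizer consists only of jumps.

\begin{cor}[\textbf{Existence for Barenblatt's energy}]\label{cor:Bar}
Let $\Om$ have Lipschitz boundary, let $\Gamma\subseteq\partial\Om$ be relatively open, and let $u_0\in L^\infty(\partial\Om)$, $u_1\in L^\infty(\Om)$ and $\beta\ge0$. Let $f_0\colon[0,+\infty)\to[0,+\infty)$ be convex, nondecreasing and superlinear, and let $g$ satisfy {\rm(b)} and \eqref{eq:soft}. Then the functional
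\begin{equation}\label{eq:BarD}
\int_\Om\big(f_0(|\nabla u|)+\beta|u-u_1|^2\big)\dd x+\int_{S_u}g([u])\dd\Hn+\int_\Gamma g(|u-u_0|)\dd\Hn
\end{equation}
attains its minimum on $SBV(\Om)$. Every minimizer satisfies $|\nabla u|\le\inf\{t\colon f_0'(t)\ge1\}$ a.e. in $\Om$.
\end{cor}
The last integral in \eqref{eq:BarD} is the usual form of the Dirichlet condition, which allows the crack to run along $\Gamma$.

\begin{cor}[\textbf{Circle-valued maps}]\label{cor:circle}
Let $\Om,\psi,f,W$ be as in \cite[Theorem 3.1]{BMS26}, and suppose that the corresponding surface density
\[
g(z)=\min_{0\le t\le1}\Big\{\psi(t)z+4\int_t^1\sqrt{W(s)}\dd s\Big\}
\]
satisfies \eqref{eq:soft}. Let $u_1\in L^\infty(\Om;\R^2)$ and $\beta\ge0$. Then every minimizer of $\Flift(u)+\beta\int_\Om|u-u_1|^2\dd x$ in $BV(\Om;\mathbb S^1)$ belongs to $SBV(\Om;\mathbb S^1)$ and satisfies $|\nabla u|\le\lambda_f$ a.e.
\end{cor}
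For instance, the standard choice $\psi(t)=t^2$, $W(t)=(1-t)^2/4$ gives $g(z)=z/(1+z)$.

\begin{prop}[\textbf{Strict concavity is not enough}]\label{prop:example}
Let $n\ge2$ and $\lambda_f<+\infty$, and suppose that $\Psi(z)\le Cz^\alpha$ near $0$ for some $\alpha>3$. Then, in a suitable ball, $\F$ has a local minimizer with $D^cu\ne0$ and $|\nabla u|>\lambda_f$ a.e.
\end{prop}
This applies to the strictly concave density $g(z)=\int_0^ze^{-s^3}\dd s$. We do not know what happens when $\Psi(z)\sim z^\alpha$ with $2<\alpha\le3$.

\section{Smoothing the subgraph}\label{sec:smooth}
Minimality plays no role in this section and in the next one. We fix $v$ as in Section \ref{sub:subgraph}, and $\zeta\in C_c^\infty(\R^{n+1};[0,1])$.

We use a vertical scale $b\in(0,1)$, which tends to zero along a sequence, and a horizontal scale $h:=b/\Lambda$, where $\Lambda=\Lambda(b)\ge1$. We always assume that
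\begin{equation}\label{eq:regimes}
\text{either}\quad\Lambda\equiv1\qquad\text{or}\quad\Lambda\to+\infty .
\end{equation}
Constants denoted by $c$ and $C$ depend only on $n$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $b\to0$, and may depend on all the fixed data, including $v$ and $\zeta$.

Let $K(Y):=K_0\exp(-\sqrt{1+|Y|^2})$ on $\R^{n+1}$, with $K_0$ such that $\int K=1$. Then $|\nabla K|\le K$ and $|\nabla^2K|\le CK$. Define
\[
H(y,s):=\frac1{2h^n}K\Big(\frac yh,\frac sb\Big),\qquad V:=H*\Big(\chi_E-\frac12\Big),\qquad N:=\nabla V=H*(\nu\mu),
\]
and
\[
p:=-N_t=H*\omega>0,\qquad m:=H*(|\nu_x|\mu),\qquad M:=H*(\Phi(\nu)\mu).
\]
We have $|V|\le b/4$ and, by Jensen's inequality, $|N_x|\le m$ and $\Phi(N)\le M$. It is convenient to set
\[
\hD:=(h\nabla_x,b\,\partial_t),\qquad\hN:=b^{-1}\hD V=(N_x/\Lambda,N_t).
\]
Note that $|\hD H|\le H$.

Given $X=(x,t)$, let $v_X(y):=(v(x+hy)-t)/b$. A change of variables gives
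\begin{gather}
V(X)=\frac b2\int_{\R^n}\int_0^{v_X(y)}K(y,s)\dd s\dd y,\qquad
\hN(X)=-\frac12\int_{\{s<v_X(y)\}}\nabla K\dd y\dd s,\label{eq:VN}\\
H*(\Theta\omega)(X)=\frac12\int_{\R^n}K(y,v_X(y))\,\Theta\big(x+hy,t+bv_X(y)\big)\dd y .\label{eq:Homega}
\end{gather}

\begin{lemma}[\textbf{Pointwise estimates}]\label{lem:est}
At every point of $\R^{n+1}$:
\begin{itemize}
\item[(i)] $|\hN|\le1/2$, $|\hD\hN|\le C$, and $b|\partial_t\hN|=|\hD p|\le p$;
\item[(ii)] if $N_x\ne0$ at the point, and $a\in\R^n$ is a unit vector orthogonal to it, then
\[
\Lambda|h\,\partial_a\hN|^2\le C(m-|N_x|);
\]
\item[(iii)] $H*(p\,\omega)\ge c\,p^4$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). The first two bounds follow by differentiating the kernel. For the third, note that $b\,\partial_t\hN=\hD N_t=-(\hD H)*\omega$ and $\omega\ge0$.

(ii). Freeze $a$ and $e:=N_x/|N_x|$ at the given point. Derivatives commute, so
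\[
h\,\partial_a\hN=\Lambda^{-1}\hD(\partial_aV)=\Lambda^{-1}(\hD H)*\big((a\cdot\nu_x)\mu\big).
\]
Since $|a\cdot\nu_x|^2\le2|\nu_x|(|\nu_x|-e\cdot\nu_x)$, the Cauchy--Schwarz inequality yields
\[
|h\,\partial_a\hN|^2\le2\Lambda^{-2}m\,(m-|N_x|).
\]
This proves the claim if $m\le\Lambda$. If $m>\Lambda$, then $m-|N_x|\ge\Lambda/2$, and the claim follows from (i).

(iii). Write $Y=(y,v_X(y))$. By (i), $|\hD\log p|\le1$, and hence
\[
p(x+hy,t+bv_X(y))\ge p(X)e^{-|Y|}\ge c\,p(X)K(Y).
\]
By \eqref{eq:Homega}, $H*(p\,\omega)(X)\ge c\,p(X)\int K(Y)^2\dd y$. On the other hand, H\"older's inequality gives
\[
2p(X)=\int K(Y)\dd y\le\Big(\int K(Y)^2\dd y\Big)^{1/3}\Big(\int K(Y)^{1/2}\dd y\Big)^{2/3},
\]
and the last factor is at most $C$.
\end{proof}

Set $c_n:=\frac12\int_{\R^n}K(y,0)\dd y$ and
\[
R_b(X):=\int H(X-Z)\big(\zeta(Z)-\zeta(X)\big)\dd\omega(Z).
\]
By \eqref{eq:Homega}, uniformly in $X$,
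\begin{equation}\label{eq:comm}
\int H(X-Z)\,|\zeta(Z)-\zeta(X)|\dd\omega(Z)\le Cb\|\nabla\zeta\|_{L^\infty}.
\end{equation}

\begin{lemma}[\textbf{Blow-up}]\label{lem:blow}
As $b\to0$:
\begin{itemize}
\item[(i)] $V(x,v(x))=o(b)$ for a.e. $x$;
\item[(ii)] if $\Lambda\equiv1$, then $N(X)\to c_n\nu(X)$ for every $X\in\partial^*E$;
\item[(iii)] for $|\wD v|$-a.e. $x$, at the point $(x,\tilde v(x))$ we have $|N_x|/\Lambda\ge c_n-C\sqrt p-o(1)$;
\item[(iv)] $\int|R_b|\,\Phi(\nu)\dd\mu\le Cb\int|\partial_t\zeta|\dd\mu+o(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). Let $v$ be approximately differentiable at $x$, and let $X=(x,v(x))$. By \eqref{eq:regimes}, $v_X$ converges locally in measure to a linear function, possibly zero. Since $K$ is radial, the first formula in \eqref{eq:VN} gives $V(X)/b\to0$.

(ii). By De Giorgi's theorem, the subgraph of $v_X$ converges locally in measure to the half-space $\{Y\cdot\nu(X)>0\}$. The integral of $-\frac12\nabla K$ over this half-space is $c_n\nu(X)$.

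(iii). By \eqref{eq:coarea}, $|\wD v|$-a.e. $x$ belongs to $\partial^*\{v>\tilde v(x)\}$. For $X=(x,\tilde v(x))$, the set $\{v_X>0\}$ then converges locally in measure to a half-space of $\R^n$. Hence the integral of $-\frac12\nabla_yK$ over $\{v_X>0\}\times\R$ has norm $c_n+o(1)$.

This cylinder differs from the subgraph of $v_X$ only within $\{|s|\ge|v_X(y)|\}$. There $|\nabla K(y,s)|\le K(y,v_X(y))^{1/2}K(y,s)^{1/2}$. By the Cauchy--Schwarz inequality in $y$, the integral of this bound is at most $C\sqrt{p(X)}$.

(iv). By \eqref{eq:Homega} and Taylor's formula,
\[
\frac{R_b(X)}b=\frac12\int K(y,v_X(y))\Big(\frac y\Lambda\cdot\nabla_x\zeta(X)+v_X(y)\,\partial_t\zeta(X)\Big)\dd y+O(b).
\]
The term containing $\partial_t\zeta$ is bounded by $C|\partial_t\zeta(X)|$. The term containing $\nabla_x\zeta$ tends to zero if $\Lambda\to+\infty$. It also tends to zero if $\Lambda\equiv1$ and $X\in\partial^*E$. Indeed, in that case either $v_X$ converges to a linear function, or $|v_X|\to+\infty$, locally in measure. The measure $\Phi(\nu)\mu$ is finite, so we conclude by \eqref{eq:comm} and Fatou's lemma.
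\end{proof}

The next lemma is needed only when $\lambda_f=+\infty$. It says that the deficit in Jensen's inequality is large unless $p$ is small on the vertical part of the graph.

\begin{lemma}[\textbf{Lower bound for the deficit}]\label{lem:deficit}
Let $\delta_0\in(0,1]$, and suppose that $1-f'\ge\delta_0$ on $(0,\Lambda)$. Then
\[
\frac1{\delta_0}\int\zeta\,(M-\Phi(N))\dd\omega\ge c\int\zeta p^4\dd\mu_s-\int\zeta|\nabla v|\dd\omega-O(b),
\]
where $O(b)$ is independent of $\delta_0$.
\end{lemma}
\begin{proof}
Set $m_a:=H*(|\nabla v|\omega)$, $m_s:=H*\mu_s$ and $m':=m_s\wedge(\Lambda/2)$. By Jensen's inequality, $M\ge pf(m_a/p)+m_s$. Moreover $|N_x|\le(m_a+m_s)\wedge(\Lambda/2)\le m_a+m'$. Therefore
\begin{align*}
M-\Phi(N)&\ge m_s-m'+p\int_{m_a/p}^{(m_a+m')/p}(1-f'(s))\dd s\\
&\ge m_s-m'+\delta_0\big(m'\wedge(p\Lambda)-m_a\big)\ \ge\ \delta_0(2p\,m_s-m_a).
\end{align*}
In the last step we used $2p\le1$ and $2pm'\le m'\wedge(p\Lambda)$.

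We multiply by $\zeta$ and integrate with respect to $\omega$. By Fubini's theorem, \eqref{eq:comm} and Lemma \ref{lem:est},
\begin{align*}
\int\zeta p\,m_s\dd\omega&=\int H*(\zeta p\,\omega)\dd\mu_s\ge c\int\zeta p^4\dd\mu_s-O(b),\\
\int\zeta\,m_a\dd\omega&=\int H*(\zeta\omega)\,|\nabla v|\dd\omega\le\int\zeta|\nabla v|\dd\omega+O(b).\qedhere
\end{align*}
\end{proof}

\section{Creation of jumps}\label{sec:jumps}
Fix $\eta>0$ and $\ell\ge0$, independent of $b$, and set
\[
\lambda:=\ell\Lambda,\qquad\delta:=1-f'(\lambda).
\]
We measure the steepness of the mollified graph by
\[
S:=\frac{|N_x|}\Lambda-\ell p .
\]
Choose a smooth function $\phi_0\colon\R\to[0,1]$ with $\phi_0=0$ on $(-\infty,1]$, $\phi_0=1$ on $[2,+\infty)$ and $|\phi_0'|\le2$. Set $\phi:=\phi_0(S/\eta)$.

The function $\phi$ is smooth, because $|N_x|\ge\eta\Lambda$ on $\{S\ge\eta\}$. By Lemma \ref{lem:est} there is $C_1=C_1(n,\ell,\eta)$ such that
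\begin{equation}\label{eq:phi}
|\hD\phi|\le C_1,\qquad b|\partial_t\phi|\le C_1p,\qquad b^2|\nabla_x^\perp\phi|^2\le C_1\Lambda(m-|N_x|).
\end{equation}
Here and below, $\perp$ denotes the component orthogonal to $N_x$ at the point under consideration.

Let $k$ be the $b$-periodic sawtooth with $k(t)=b/2-t$ for $t\in(0,b]$. For a parameter $\kappa\in(0,1/2)$ and $\theta\in(0,b)$, define
\begin{equation}\label{eq:w}
\Theta_\theta(x,t):=\zeta V+\kappa\zeta^2\phi\,k(t-\theta),\qquad w_\theta(x):=\Theta_\theta(x,v(x)).
\end{equation}
We denote by $\langle\cdot\rangle$ the average over $\theta\in(0,b)$. Then $|w_\theta|\le b/2$, and $\bar w:=\langle w_\theta\rangle=(\zeta V)(\cdot,v)$.

\begin{prop}[\textbf{The competitors}]\label{prop:comp}
There exists $\kappa=\kappa(n,\ell,\eta)$ such that, for $b$ small enough, $w_\theta\in BV(\R^n)$ for a.e. $\theta$, and
\begin{align}
\langle\G(v+w_\theta)\rangle-\G(v)&\le2\delta|Dv|(\R^n)+Cb\int|\partial_t\zeta|\dd\mu+o(b),\label{eq:compA}\\
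\G(v+\bar w)-\G(v)&\le-\int\zeta\,(M-\Phi(N))\dd\omega+Cb\int|\partial_t\zeta|\dd\mu+o(b).\label{eq:compB}
\end{align}
Moreover, if $B:=\{x\notin S_v\colon\zeta=\phi=1\text{ at }(x,\tilde v(x))\}$, then
\begin{equation}\label{eq:compC}
\Big\langle\int_{S_{w_\theta}\setminus S_v}\Psi([w_\theta])\dd\Hn\Big\rangle\ge\frac{\Psi(\kappa b)}b\,|\wD v|(B).
\end{equation}
\end{prop}

In proving \eqref{eq:compA} we first replace $k$ by a mollification. Thus, until further notice, $k$ is any smooth $b$-periodic function with mean zero, $|k|\le b/2$ and $k'\ge-1$. Both $k$ and $k'$ are evaluated at $t-\theta$. All estimates will be uniform in $k$.

Define the vector field $Q=(Q_x,Q_t)$ by
\[
Q_x:=N_x+\kappa kT,\qquad T:=\zeta\nabla_x\phi+2\phi\nabla_x\zeta,\qquad Q_t:=N_t+\kappa\zeta(k\,\partial_t\phi-\phi).
\]
With this notation,
\begin{equation}\label{eq:DTheta}
\begin{aligned}
\nabla_x\Theta_\theta&=\zeta Q_x+V\nabla_x\zeta,\\
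\partial_t\Theta_\theta&=\zeta Q_t+\kappa\zeta^2\phi\,(k'+1)+(V+2\kappa\zeta\phi k)\,\partial_t\zeta .
\end{aligned}
\end{equation}

\begin{lemma}[\textbf{The deficit pays for the cut-off}]\label{lem:pointwise}
If $\kappa=\kappa(n,\ell,\eta)$ is small enough and $b\|\nabla\zeta\|_{L^\infty}\le1$, then $-1\le Q_t\le0$. Moreover, at every point and for every $\xi\in\R^n$,
\begin{equation}\label{eq:pointwise}
\langle\Phi(Q)\rangle+\kappa\zeta\phi\big(|\xi|-f(|\xi|)\big)\le M+\delta(m+|\xi|)+\eta^{-1}b^2|\nabla\zeta|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Where $S<\eta$ we have $\phi=0$ and $Q=N$, so the claim follows from $p\le1/2$ and $\Phi(N)\le M$.

Consider a point where $S\ge\eta$. By \eqref{eq:phi},
\[
|kT|\le(C_1+1)\Lambda,\qquad|k\,\partial_t\phi|\le C_1p .
\]
Since $|N_x|\ge\lambda p+\eta\Lambda$, for $\kappa$ small we obtain
\begin{equation}\label{eq:cone}
-1\le Q_t\le0,\qquad\kappa|kT|\le\tfrac12|N_x|,\qquad|Q_x|\ge\lambda|Q_t| .
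\end{equation}

We first estimate $\langle|Q_x|\rangle$. Let $e:=N_x/|N_x|$. We use $\sqrt{a_1^2+a_2^2}\le a_1+a_2^2/(2a_1)$, with $a_1=e\cdot Q_x\ge\eta\Lambda/2$ and $a_2=|Q_x^\perp|$. This gives
\[
|Q_x|\le|N_x|+\kappa k\,e\cdot T+\frac{\kappa^2b^2}{4\eta\Lambda}|T^\perp|^2 .
\]
The term linear in $k$ has average zero. By \eqref{eq:phi}, if $C_1\kappa^2\le2\eta$,
\begin{equation}\label{eq:Qx}
\langle|Q_x|\rangle\le|N_x|+\frac{C_1\kappa^2}{2\eta}(m-|N_x|)+\frac{2\kappa^2b^2}\eta|\nabla\zeta|^2\le m+\frac{b^2}\eta|\nabla\zeta|^2 .
\end{equation}

Next, set $d:=\lambda f'(\lambda)-f(\lambda)$. Since $f$ is convex and $1$-Lipschitz,
\[
f(t)\ge(1-\delta)t-d\quad\text{for all }t\ge0,\qquad f(t)\le t-d\quad\text{for }t\ge\lambda .
\]
The second inequality and \eqref{eq:cone} give $\Phi(Q)\le|Q_x|+dQ_t$, and so
\[
\langle\Phi(Q)\rangle\le\langle|Q_x|\rangle+d(N_t-\kappa\zeta\phi).
\]
The first inequality gives
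\[
|\xi|-f(|\xi|)\le\delta|\xi|+d,\qquad M\ge(1-\delta)m+dN_t .
\]
When these three estimates are combined, the terms containing $d$ cancel. Then \eqref{eq:pointwise} follows from \eqref{eq:Qx}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\textit{Step 1: Smooth sawtooth.}
By the chain rule and \eqref{eq:DTheta}, for a.e. $x$,
\[
(\nabla v+\nabla w_\theta,-1)=(1+\zeta Q_t)(\nabla v,-1)+\zeta Q+(\xi',0),
\]
where all functions are evaluated at $(x,v(x))$, and
\[
|\xi'|\le\big(\kappa\zeta^2\phi\,(k'+1)+b|\partial_t\zeta|\big)|\nabla v|+|V||\nabla_x\zeta| .
\]
Since $1+\zeta Q_t\ge0$ and $\Phi$ is subadditive,
\[
f(|\nabla v+\nabla w_\theta|)\le(1+\zeta Q_t)f(|\nabla v|)+\zeta\Phi(Q)+|\xi'| .
\]
By the chain rule and \eqref{eq:graph}, the singular part of $D(v+w_\theta)$ has mass at most
\[
\int|1+\partial_t\Theta_\theta|\dd\mu_s\le\int\big(1+\zeta Q_t+\kappa\zeta^2\phi\,(k'+1)+b|\partial_t\zeta|\big)\dd\mu_s .
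\]
We add these estimates and average, using $\langle Q_t\rangle=-p-\kappa\zeta\phi$ and $\langle k'+1\rangle=1$. We obtain
\begin{equation}\label{eq:avg}
\begin{split}
\langle\G(v+w_\theta)\rangle-\G(v)\le{}&-\int\zeta p\,\Phi(\nu)\dd\mu+b\int|\partial_t\zeta|\dd\mu+\int|V||\nabla_x\zeta|\dd\omega\\
&+\int\zeta\Big(\langle\Phi(Q)\rangle+\kappa\zeta\phi\big(|\nabla v|-f(|\nabla v|)\big)\Big)\dd\omega .
\end{split}
\end{equation}
The third term on the right is $o(b)$, by Lemma \ref{lem:blow}(i) and dominated convergence. For the first term, $H$ is even, so Fubini's theorem gives
\[
-\int\zeta p\,\Phi(\nu)\dd\mu=-\int\zeta M\dd\omega+\int R_b\,\Phi(\nu)\dd\mu ,
\]
and the last integral is estimated in Lemma \ref{lem:blow}(iv).

This computation is also valid for $\kappa=0$. In that case $Q=N$, and we get \eqref{eq:compB}. For $\kappa$ as in Lemma \ref{lem:pointwise}, we insert \eqref{eq:pointwise} with $\xi=\nabla v$ in \eqref{eq:avg}. The integrals of $\zeta M$ cancel, and
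\[
\int(m+|\nabla v|)\dd\omega=\int p|\nu_x|\dd\mu+\int|\nabla v|\dd x\le2|Dv|(\R^n).
\]
This proves \eqref{eq:compA} for smooth $k$, with an error $o(b)$ independent of $k$.

\smallskip
\textit{Step 2: Discontinuous sawtooth.}
Fix $b$, and let the mollification parameter of $k$ tend to zero. For all but countably many $\theta$ the set $\{v\in\theta+b\mathbb Z\}$ is negligible, so the corresponding perturbations converge in $L^1$ to the function $w_\theta$ in \eqref{eq:w}. The lower semicontinuity of $\G$ and Fatou's lemma give \eqref{eq:compA}. In particular $w_\theta\in BV(\R^n)$ for a.e. $\theta$.

\smallskip
\textit{Step 3: The new jumps.}
Let $t\in\theta+b\mathbb Z$ and $x\in B\cap\partial^*\{v>t\}$. Then $\tilde v(x)=t$. The function $k(v-\theta)$ has one-sided approximate limits $\pm b/2$ at $x$, and the other factors in \eqref{eq:w} are approximately continuous there. Hence $[w_\theta](x)=\kappa b$.

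For different values of $t$, the sets $B\cap\partial^*\{v>t\}$ are disjoint. Summing over $t\in\theta+b\mathbb Z$, averaging in $\theta$ and using \eqref{eq:coarea}, we get \eqref{eq:compC}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\textit{Step 1: Localization.}
Fix an open set $\Om'\subset\subset\Om$ and $L>0$. Let $v$ be the product of $u^{L+3}$ and a function in $C_c^\infty(\Om)$ that equals $1$ on $\Om'$. Then $v\in BV(\R^n)$ is bounded and compactly supported. Since $\Om'$ and $L$ are arbitrary, it is enough to prove the conclusions for $v$ on the set
\[
\Om_L:=\{x\in\Om'\setminus S_v\colon|\tilde v(x)|\le L\}.
\]

Let $P\subset\Om_L$ be compact, and let $A$ be open with $P\subset A\subset\Om'$. We take $\zeta(x,t)=\zeta_1(x)\zeta_2(t)$, where $\zeta_1,\zeta_2$ have values in $[0,1]$ and:
\begin{itemize}
\item $\zeta_1\in C_c^\infty(A)$ and $\zeta_1=1$ on $P$;
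\item $\zeta_2\in C_c^\infty((-L-2,L+2))$, $\zeta_2=1$ on $[-L-1,L+1]$, and $|\zeta_2'|\le2$.
\end{itemize}
Consider the finite measure on $\Om'$ given by
\[
\tau(\cdot):=|D^jv|(\cdot)+\mu\big(\cdot\times\{L+1\le|t|\le L+2\}\big).
\]
Then $\int|\partial_t\zeta|\dd\mu\le2\tau(A)$. By \eqref{eq:graph} we have $\tau(P)=0$. Hence
\begin{equation}\label{eq:tau}
\tau(A)\to0\qquad\text{as }A\text{ decreases to }P .
\end{equation}

The parameters $\ell$ and $\eta$ will be chosen below, independently of $A$. They determine $\kappa$. With $z_j$ and $r_j$ as in Lemma \ref{lem:scales}, we let $b$ run through the sequence $z_j/\kappa$, and we set $\varrho:=r_jb$. Then
\begin{equation}\label{eq:rho}
\frac{\Psi(\kappa b)}b=\kappa^2\varrho,\qquad b\le C_g\varrho,\qquad\varrho=\frac{\Psi(z_j)}{\kappa z_j}\to0 .
\end{equation}

\smallskip
\textit{Step 2: Use of minimality.}
Let $w$ be either $\bar w$ or one of the functions $w_\theta\in BV(\R^n)$. We claim that
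\begin{equation}\label{eq:compare}
\F(u+w)-\F(u)\le\G(v+w)-\G(v)-\int_{S_w\setminus S_v}\Psi([w])\dd\Hn+2C_g\varrho\,|D^jv|(A).
\end{equation}

The function $w$ has compact support in $A$ and vanishes where $|u|\ge L+2$, while $u=v$ in $A\cap\{|u|\le L+3\}$. By the locality of the diffuse part of the derivative \cite[Remark 3.93]{AFP}, the volume and Cantor terms change by the same amount in $\F$ and in $\G$. It remains to compare the jump terms, which change only on $S_w$.

At $\Hn$-a.e. point of $S_w\setminus S_v$ the function $u$ does not jump, and the new energy density is $g([w])=[w]-\Psi([w])$.

At $\Hn$-a.e. point of $S_w\cap S_v$, one trace of $u$ lies in $[-L-2,L+2]$. Set $z:=[v]$ and $z':=[v+w]$, so that $z'\ge z-b$. There are two cases.
\begin{itemize}
\item If the other trace of $u$ lies in $[-L-3,L+3]$, then $u$ and $v$ have the same traces. By Lemma \ref{lem:scales}, the density changes by
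\[
g(z')-g(z)=z'-z+\Psi(z)-\Psi(z')\le z'-z+C_g\varrho z .
\]
\item Otherwise $z\ge1$. Since $g$ is $1$-Lipschitz, the density increases by at most $b$, and $b\le z'-z+2b\le z'-z+2C_g\varrho z$.
\end{itemize}
This proves \eqref{eq:compare}.

For $b$ small, $w$ is admissible in Definition \ref{def:min}. We have $\int w^2\dd x=O(b^2)$. By Lemma \ref{lem:blow}(i) and dominated convergence,
\[
\Big\langle\int qw_\theta\dd x\Big\rangle=\int q\bar w\dd x=o(b).
\]
We combine minimality with \eqref{eq:compare}, Proposition \ref{prop:comp} and \eqref{eq:rho}, and divide by $\varrho$. The choice $w=w_\theta$, averaged in $\theta$, gives
\begin{equation}\label{eq:key1}
\kappa^2\,|\wD v|\big(\{x\in P\colon\phi(x,\tilde v(x))=1\}\big)\le\frac{2\delta}\varrho|Dv|(\R^n)+C_2\tau(A)+o(1).
\end{equation}
The choice $w=\bar w$ gives
\begin{equation}\label{eq:key2}
\frac1\varrho\int\zeta\,(M-\Phi(N))\dd\omega\le C_2\tau(A)+o(1).
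\end{equation}
The constant $C_2$ depends only on $n$ and $g$. Note also that $p$ and $\phi$ do not depend on $A$.

\smallskip
\textit{Step 3: The case $\lambda_f<+\infty$.}
Take $\Lambda\equiv1$ and $\ell=\lambda_f$, so that $\delta=0$. For $\eta>0$, let $\Om_{L,\eta}$ be the set of $x\in\Om_L$ such that $X=(x,\tilde v(x))\in\partial^*E$ and
\[
c_n\big(|\nu_x(X)|-\lambda_f|\nu_t(X)|\big)>2\eta .
\]
Let $P\subset\Om_{L,\eta}$ be compact. By Lemma \ref{lem:blow}(ii), for each $x\in P$ we have $\phi(x,\tilde v(x))=1$ when $b$ is small. Letting $b\to0$ in \eqref{eq:key1}, we find
\[
\kappa^2|\wD v|(P)\le C_2\tau(A).
\]
By \eqref{eq:tau}, $|\wD v|(P)=0$. Hence $|\wD v|(\Om_{L,\eta})=0$ for every $\eta>0$.

By \eqref{eq:graph}, the union of the sets $\Om_{L,\eta}$ contains $|D^cv|$-almost every point of $\Om_L$, and Lebesgue-almost every point of $\Om_L\cap\{|\nabla v|>\lambda_f\}$. Both conclusions of the theorem follow.

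\smallskip
\textit{Step 4: The case $\lambda_f=+\infty$.}
We only have to prove that $|D^cv|(P)=0$ for every compact set $P\subset\Om_L$ with $|P|=0$. Take $\ell=1$ and $\eta=c_n/4$. Fix $\var\in(0,1)$, and set
\[
\Lambda:=\inf\{t\ge0\colon1-f'(t)\le\var\varrho\}.
\]
Since $f'<1$ and $f'(t)\to1$, $\Lambda$ is finite and tends to $+\infty$ as $b\to0$. Moreover $\delta\le\var\varrho$, while $1-f'\ge\var\varrho$ on $(0,\Lambda)$.

By Lemma \ref{lem:deficit} with $\delta_0=\var\varrho$, and by \eqref{eq:key2},
\[
c\,\limsup_{b\to0}\int_Pp(x,\tilde v(x))^4\dd|D^cv|\le\int_A|\nabla v|\dd x+\frac{C_2}\var\,\tau(A).
\]
The right-hand side tends to zero as $A$ decreases to $P$. Thus $p(\cdot,\tilde v)\to0$ in $|D^cv|$-measure on $P$.

By Lemma \ref{lem:blow}(iii), at $(x,\tilde v(x))$ we have
\[
S\ge c_n-C\sqrt p-p-o(1)\qquad\text{for }|D^cv|\text{-a.e. }x\in P .
\]
Since $2\eta<c_n$, it follows that $\phi(\cdot,\tilde v)=1$ on $P$, except on a set whose $|D^cv|$-measure tends to zero. Letting $b\to0$ in \eqref{eq:key1}, we get
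\[
\kappa^2|D^cv|(P)\le2\var|Dv|(\R^n)+C_2\tau(A).
\]
Here $\kappa$ depends only on $n$. We let $A$ decrease to $P$ and $\var\to0$, and conclude that $|D^cv|(P)=0$.\qed

\section{Connections with cohesive fracture and with liftings}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:Bar}]
Let $\lambda_0:=\inf\{t\colon f_0'(t)\ge1\}<+\infty$. Set $f:=f_0$ on $[0,\lambda_0]$, and $f(t):=f_0(\lambda_0)+t-\lambda_0$ for $t\ge\lambda_0$. Then $f$ satisfies (a), $f\le f_0$ and $\lambda_f=\lambda_0$. On $BV(\Om)$ consider
\[
J(u):=\F(u)+\beta\int_\Om|u-u_1|^2\dd x+\int_\Gamma g(|u-u_0|)\dd\Hn .
\]

Truncation at the level $\|u_0\|_{L^\infty}\vee\|u_1\|_{L^\infty}$ does not increase $J$. On bounded intervals $g(z)$ is comparable with $z$. Hence there is a minimizing sequence which is bounded in $L^\infty$ and in $BV$.

Extend its elements outside $\Om$ by a fixed bounded $W^{1,1}$ function with trace $u_0$, and let $B$ be a ball containing $\overline\Om$. Up to an additive constant, the sum of the first and last terms of $J$ is the functional \eqref{eq:F} on the open set $B\setminus(\partial\Om\setminus\Gamma)$. By lower semicontinuity, $J$ has a minimizer $u\in BV(\Om)\cap L^\infty(\Om)$.

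This is a local minimizer of $\F$, with $q=2\beta(u-u_1)$. By Theorem \ref{thm:main}, $u\in SBV(\Om)$ and $|\nabla u|\le\lambda_0$. So \eqref{eq:BarD} coincides with $J$ at $u$, and it is not smaller than $J$ on $SBV(\Om)$. Therefore $u$ minimizes \eqref{eq:BarD}, and the two minimum values agree. Any other minimizer of \eqref{eq:BarD} then minimizes $J$, and Theorem \ref{thm:main} applies to it as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
The density $g$ is concave, being a minimum of affine functions. The remaining properties in (b) are recalled in \cite[Remark 2.3]{BMS26}. By \cite[Corollary 4.3]{BMS26}, the minimum in \eqref{eq:Flift} is attained for every $u\in BV(\Om;\mathbb S^1)$.

Let $u$ be a minimizer, and let $\varphi\in GBV(\Om)$ be a lifting with $\F(\varphi)=\Flift(u)$. If $w\in BV(\Om)$ is bounded, then $ue^{iw}\in BV(\Om;\mathbb S^1)$ and $\Flift(ue^{iw})\le\F(\varphi+w)$. By Taylor's formula, there are $q\in L^\infty(\Om)$ and $C_0>0$, independent of $w$, such that
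\[
\beta|ue^{iw}-u_1|^2\le\beta|u-u_1|^2+qw+C_0w^2 .
\]
Hence $\varphi$ is a local minimizer of $\F$. Since $|\nabla u|=|\nabla\varphi|$ and $|D^cu|=|D^c\varphi|$, we conclude by Theorem \ref{thm:main}.
\end{proof}

The example rests on a calibration, in the sense of \cite{ABD}.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Adding a constant to $f$, we may assume that $f(t)\ge t$, with equality for $t\ge\lambda_f$. Choose $\gamma\in(0,1)$ with $1+2/\gamma<\alpha$. Let $U_0$ be a Cantor function which is $\gamma$-H\"older continuous and is not constant in any neighbourhood of $0$. Set
\[
U(s):=(\lambda_f+1)s+U_0(s),\qquad u(x):=U(x_2)\quad\text{in }B_r,\qquad I:=U([-r,r]),
\]
where $r\le1/4$. Then $D^cu\ne0$, $|\nabla u|=\lambda_f+1$ a.e., and $\F(u)=|Du|(B_r)$.

For $(x,t)\in B_r\times I$ define
\[
\sigma(x,t):=(-\sin\vartheta,\cos\vartheta,0,\dots,0),\qquad\vartheta(x,t):=\arctan\frac{x_2-U^{-1}(t)}{1+x_1}.
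\]
For each $t$, the unit vector field $\sigma(\cdot,t)$ is smooth and divergence free, and it equals $e_2$ on $\partial\{u>t\}\cap B_r$.

With constants independent of $r$, we have $|\vartheta|\le1$ and $|\vartheta(x,t)-\vartheta(x,t')|\ge c|t-t'|^{1/\gamma}$. Therefore, for every interval $I'\subset I$ of length $z$,
\[
\Big|\int_{I'}\sigma\dd t\Big|^2=\int_{I'}\int_{I'}\cos\big(\vartheta(x,t)-\vartheta(x,t')\big)\dd t\dd t'\le z^2-cz^{2+2/\gamma}.
\]
Since $1+2/\gamma<\alpha$, for $r$ small this gives $|\int_{I'}\sigma\dd t|\le g(z)$.

Now let $v\in BV(B_r)$ be such that $v-u$ has compact support. Truncation does not increase $\F$, so we may assume that $v$ takes values in $I$. We use $|\sigma|=1$ on the diffuse part of $Dv$, and the previous bound on its jump part. By the coarea formula and the divergence theorem,
\[
\F(v)\ge\int_I\int_{B_r}\sigma(\cdot,t)\cdot{\rm d}D\chi_{\{v>t\}}\dd t=\int_I\int_{B_r}\sigma(\cdot,t)\cdot{\rm d}D\chi_{\{u>t\}}\dd t=\F(u).\qedhere
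\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABD} G. Alberti, G. Bouchitt\'e, G. Dal Maso, \emph{The calibration method for the Mumford--Shah functional and free-discontinuity problems}, Calc. Var. Partial Differential Equations 16 (2003), 299--333.

\bibitem{ABS} R. Alicandro, A. Braides, J. Shah, \emph{Free-discontinuity problems via functionals involving the $L^1$-norm of the gradient and their approximations}, Interfaces Free Bound. 1 (1999), 17--37.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Bar} G. I. Barenblatt, \emph{The mathematical theory of equilibrium cracks in brittle fracture}, Adv. Appl. Mech. 7 (1962), 55--129.

\bibitem{BMS25} G. Bellettini, R. Marziani, R. Scala, \emph{On jump minimizing liftings for $\mathbb S^1$-valued maps and connections with Ambrosio--Tortorelli-type $\Gamma$-limits}, arXiv:2505.08731.

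\bibitem{BMS26} G. Bellettini, R. Marziani, R. Scala, \emph{$\Gamma$-convergence of free discontinuity problems for circle-valued maps in the linear regime}, arXiv:2601.20612.

\bibitem{BBB} G. Bouchitt\'e, A. Braides, G. Buttazzo, \emph{Relaxation results for some free discontinuity problems}, J. Reine Angew. Math. 458 (1995), 1--18.

\bibitem{BFM} B. Bourdin, G. A. Francfort, J.-J. Marigo, \emph{The variational approach to fracture}, J. Elasticity 91 (2008), 5--148.

\bibitem{BDG} A. Braides, G. Dal Maso, A. Garroni, \emph{Variational formulation of softening phenomena in fracture mechanics: the one-dimensional case}, Arch. Ration. Mech. Anal. 146 (1999), 23--58.

\bibitem{CCF} L. Caffarelli, F. Cagnetti, A. Figalli, \emph{Optimal regularity and structure of the free boundary for minimizers in cohesive zone models}, Arch. Ration. Mech. Anal. 237 (2020), 299--345.

\bibitem{CFI} S. Conti, M. Focardi, F. Iurlano, \emph{Phase field approximation of cohesive fracture models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1033--1067.

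\bibitem{DM} G. Dal Maso, \emph{Integral representation on $BV(\Omega)$ of $\Gamma$-limits of variational integrals}, Manuscripta Math. 30 (1980), 387--416.

\bibitem{DG} G. Dal Maso, A. Garroni, \emph{Gradient bounds for minimizers of free discontinuity problems related to cohesive zone models in fracture mechanics}, Calc. Var. Partial Differential Equations 31 (2008), 137--145.

\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v{c}ek, \emph{Cartesian Currents in the Calculus of Variations I}, Springer, 1998.

\bibitem{GKKOS} Y. Giga, A. Kubo, H. Kuroda, J. Okamoto, K. Sakakibara, \emph{Piecewise constant profiles minimizing total variation energies of Kobayashi--Warren--Carter type with fidelity}, preprint, 2024.

\bibitem{MBO} B. Merriman, J. K. Bence, S. J. Osher, \emph{Motion of multiple junctions: a level set approach}, J. Comput. Phys. 112 (1994), 334--363.

\bibitem{TM} C. Tomasi, R. Manduchi, \emph{Bilateral filtering for gray and color images}, Proc. Sixth International Conference on Computer Vision, 1998, 839--846.
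\end{thebibliography}

\end{document}
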